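# Rough test functions in the central limit theorem for sample covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai, Wang and Zhou proved the central limit theorem (CLT) for linear spectral statistics of sample covariance matrices with $C^4$ test functions and eight moments. We assume only four moments. For test functions of bounded variation, we show that the CLT holds exactly when the limiting variance is finite, under a mild condition at the spectral edges. When that variance is infinite, a renormalised CLT holds. We also prove the CLT in Sobolev spaces of order strictly less than one. Discrete entries and the ratio $p/n\to1$ are allowed.

## 1. Results

Let $X$ be a $p\times n$ matrix with i.i.d. entries whose law does not depend on $n$. Assume
$$\mathbb EX_{11}=0,\quad \mathbb E|X_{11}|^2=1,\quad \mathbb E|X_{11}|^4<\infty,\quad y_n=p/n\to y\in(0,\infty).\tag{1}$$
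The entries are either real ($\kappa=1$), or complex with $\mathbb EX_{11}^2=0$ ($\kappa=0$). Put $\sigma=1+\kappa$, $\kappa_4=\mathbb E|X_{11}|^4-2-\kappa$, $a=(1-\sqrt y)^2$ and $b=(1+\sqrt y)^2$. With $F_y$ the Marchenko–Pastur law, define for real $f$
$$G_n(f)=\operatorname{tr}f(XX^*/n)-p\int f\,dF_{y_n},$$
$$\hat f_k=\frac2\pi\int_0^\pi f(1+y+2\sqrt y\cos\theta)\cos k\theta\,d\theta,\qquad V(f)=\sum_{k\ge1}k\hat f_k^2 .$$
Let $G$ be the Gaussian process with
$$\mathbb EG(f)=\frac\kappa4\big(f(a)+f(b)-\hat f_0\big)+\frac{\kappa_4}2\hat f_2,\qquad \operatorname{Cov}(G(f),G(g))=\frac\sigma4\sum_{k\ge1}k\hat f_k\hat g_k+\frac{\kappa_4}4\hat f_1\hat g_1 .$$

### Previous results

The best results we know for this model are the following. Those in [2, 16, 17] also allow a general population covariance, which we do not treat.

| Source | Entries | Test functions | Centring |
|---|---|---|---|
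| Bai–Silverstein [2], Pan–Zhou [17] | 4 moments | analytic | as in $G_n$ |
| Bai–Wang–Zhou [4], for $y\ne1$ | 8 moments | $C^4$ | as in $G_n$ |
| Najim–Yao [16] | 4 moments | $C^{18}$ | as in $G_n$ |
| Najim–Yao [16] | 4 moments | $C^3$ | expectation |
| Shcherbina [18], after Lytova–Pastur [14] | $4+\varepsilon$ moments | $H^{3/2+\varepsilon}$ | expectation |
| Anderson–Zeitouni [1] | Poincaré inequality | $C^1$ | expectation |

A renormalised CLT for indicator functions is known under Gaussian moment matching [8].

Johansson [10] conjectured, for invariant ensembles, that finiteness of the limiting variance is the only condition needed. Kopel [12] proved this for the GUE. For Wigner matrices with light tails, Sosoe and Wong [19] reached $H^{1+\varepsilon}$. For functions supported in the bulk, $H^{1/2+\varepsilon}$ is known for Wigner matrices with smooth sub-Gaussian densities (Landon–Sosoe [13]) and for Gaussian $\beta$-ensembles (Zhang [22]). Discrete entries are left open in [13].

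### Main theorem

**Theorem.** There is an absolute constant $\alpha_0\in(1/2,1)$ such that the following hold under (1).

**(a)** Let $\mathcal T$ be the space of functions that agree near $[a,b]$ with a sum $f_1+f_2$ of continuous functions, where
$$f_1\in BV(\mathbb R)\cap H^{1/2}(\mathbb R),\qquad f_2\in H^\alpha(\mathbb R)\ \text{ for some }\alpha>\alpha_0 .$$
Then $(G_n(f))_{f\in\mathcal T}$ converges to $(G(f))_{f\in\mathcal T}$ in finite-dimensional distributions.

**(b)** Let $f\in BV(\mathbb R)$ be right-continuous with $V(f)=\infty$. Then $G_n(f)/\Sigma_n\Rightarrow\mathcal N(0,1)$ for explicit constants $\Sigma_n\to\infty$, given in Section 5.

**(c)** Suppose $y_n=y+O(n^{-2/3})$. Let $f\in BV(\mathbb R)$ be right-continuous, and continuous at $a$ and $b$. Then $G_n(f)$ converges in law **if and only if** $V(f)<\infty$, and the limit is then $G(f)$.

The space $\mathcal T$ contains every class in the table. It also contains:

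- all Lipschitz functions, and $W^{1,q}$ for every $q>1$;
- every Hölder function of bounded variation, such as $|x-E|^\varepsilon$ or the Cantor function;
- every Hölder function of exponent greater than $\alpha_0$, including nowhere differentiable ones.

The condition $q>1$ is sharp. An absolutely continuous function equal to $\operatorname{sgn}(x-E)\,|\log|x-E||^{-1/2}$ near $E\in(a,b)$ has $V=\infty$. The fourth moment is also necessary, since otherwise $G_n(x)=n^{-1}\sum(|X_{jk}|^2-1)$ is not tight.

We have not optimised $\alpha_0$, and our value is close to $1$. The range $1/2\le\alpha\le\alpha_0$ remains open for functions of unbounded variation.

### Tools and credit

We quote two results on random matrices, both valid under (1).

- **(T1)** The convergence in (a) holds for functions analytic near $[0,b]$. See [2, 16, 17], and [20] for the form of the limit.
- **(T2)** The largest and the $\min(p,n)$-th largest eigenvalues of $XX^*/n$ converge in probability to $b$ and $a$ [3, Chapter 5].

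Section 3 adapts the descent through scales of [7]. Section 4 uses the cumulant expansion of [11] and, as in [6], derives a local law from loop equations. Bourgade and Huang [5] showed that microscopic loop equations determine local statistics. In Section 6 we extract a rate from these equations, using a microscopic form of the differential equations for Gaussian densities (see [21]) and a weight modelled on the McBryan–Spencer argument [15].

All estimates are for large $n$. Implicit constants may depend on $y$, the entry law and fixed exponents. We write $\|\cdot\|_q$ for the $L^q(\mathbb P)$ norm.

## 2. Preliminaries

### Truncation

**Lemma 1.** Let $\mathbb EW=0$, $\mathbb E|W|^2=1$, $r\ge1$ and $\epsilon=\mathbb E|W|^41_{|W|>r}\le r^4$. Then $W$ can be coupled with a variable $W'$, real if $W$ is real, that has the same first and second moments and satisfies
$$|W'|\le4r,\qquad \mathbb P(W'\ne W)\le2\epsilon r^{-4},\qquad \mathbb E|W'|^4\lesssim\mathbb E|W|^4 .$$

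*Proof.* Assume $\epsilon>0$. Let $\mathcal A$ be the union of $\{|W|>r\}$ and an independent event of probability $\epsilon r^{-4}$. Then $\mathbb P(\mathcal A)\le2\epsilon r^{-4}$ and $\mathbb E[|W|^2\mid\mathcal A]\le2r^2$. On $\mathcal A$, replace $W\in\mathbb R^2$ by its conditional mean plus the square root of its conditional covariance applied to two independent signs. ∎

Put $N=\sqrt{pn}$ and $Y=X/\sqrt N$. Apply Lemma 1 with $4r=\delta_n\sqrt N$, where $\delta_n\to0$ slowly. The matrix changes with probability $o(1)$. So we may assume that the entries of $Y$ are independent and
$$\mathbb EY_{jk}=0,\quad\mathbb E|Y_{jk}|^2=\tfrac1N,\quad\mathbb EY_{jk}^2=\tfrac\kappa N,\quad\mathbb E|Y_{jk}|^4\lesssim N^{-2},\quad|Y_{jk}|\le\delta_n.\tag{2}$$

### Coordinates

Let $m$ be the eigenvalue counting measure of $B=YY^*$ minus the rescaled Marchenko–Pastur measure of mass $p$. Thus $G_n(f)=\int f(\sqrt{y_n}x)\,m(dx)$. Replacing $Y$ by $Y^*$ does not change $m$. We therefore assume $p\le n$, keeping the original value of $y_n$. Put
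$$d=\sqrt{p/n},\qquad x(\theta)=d+d^{-1}+2\cos\theta,\qquad\Lambda(\theta)=4N\sin^2\theta/x(\theta).$$
The Marchenko–Pastur measure is the image of $\Lambda(\theta)d\theta/2\pi$ on $(0,\pi)$. We have $x(\theta)\ge(1-d)^2+\sin^2\theta$, and for $\theta\le\pi/2$,
$$\Lambda(\theta)\asymp N\theta^2,\qquad\Lambda(\pi-\theta)\asymp N\theta^2/\big((1-d)^2+\theta^2\big).\tag{3}$$
For fixed $A\ge1$ define
$$\Theta_A=\{\theta:\Lambda(\theta)\sin\theta\ge A\},\qquad\mathcal C_A=\{t+i\theta:\ \theta\in\Theta_A,\ 0<t\le A^{-1}\sin\theta\}.$$
The derivative of $\Lambda(\theta)\sin\theta$ changes sign once, so $\Theta_A$ is an interval. By (3), its endpoints tend to $0$ and $\pi$, and its complement has Marchenko–Pastur mass $O(A)$.

For $\omega=t+i\theta\in\mathcal C_{10}$ put
$$w=e^{-\omega},\quad z=d+d^{-1}+w+w^{-1},\quad\dot z=w^{-1}-w,\quad\zeta=\sqrt z,\quad\eta=\Im\zeta,\quad\nu=t\Lambda(\theta).$$
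Here $|z-x(\theta)|\le x(\theta)/4$ and $|\arg\dot z-\pi/2|\le1/10$. It follows that $0<\eta\le1$ and
$$\begin{gathered}|\dot z|\asymp\sin\theta,\quad\Im z\asymp t\sin\theta,\quad|z|\asymp(\Re\zeta)^2\asymp x(\theta),\\ \eta\asymp t|\dot z/\zeta|,\quad N\eta\gtrsim\nu\asymp Nt|\dot z/\zeta|^2,\quad\Im(\dot z/\zeta)\ge\tfrac12|\dot z/\zeta|.\end{gathered}\tag{4}$$

Our main objects are
$$L(\omega)=\int\log(z-x)\,m(dx),\qquad\xi=\frac{zL'}{N\dot z^2},\qquad R=(\zeta-H)^{-1},\quad H=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix}.$$
The same formulas define them at $\bar\omega$. Note that $|\xi|\asymp|tL'|/\nu$.

Let $T=\operatorname{tr}(z-B)^{-1}$. Its Marchenko–Pastur counterpart is $T_0=pw/(1+dw)$. Hence $L'=\dot z(T-T_0)$ and $zT-p=N(w+\dot z\xi)$. The diagonal blocks of $R$ have traces $\zeta T$ and $\zeta T+(n-p)/\zeta$. Substitution gives
$$zT-p-\frac{T(zT+n-p)}N=L'(1-\xi),\qquad\frac{\operatorname{tr}R}N=\zeta-\frac{\dot z}\zeta(1-2\xi),\tag{5}$$
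$$K(\omega_1,\omega_2):=\frac1N\operatorname{tr}\frac B{(z_1-B)(z_2-B)}=\frac{w_1w_2}{1-w_1w_2}-\frac{\dot z_1\xi_1-\dot z_2\xi_2}{z_1-z_2}.\tag{6}$$

Let $Z(x)=m([x,\infty))$. We have the deterministic bounds
$$\int\frac{(\Im z)^2}{|z-x|^2}|m|(dx)\lesssim|tL'|+\nu,\qquad|\pi Z(x(\theta))-\Im L(\omega)|\lesssim|tL'|+\nu.\tag{7}$$
The integral equals $\Im z\,(|\Im T|+|\Im T_0|)$, and $\Im z\,|\Im T_0|\lesssim\nu$. This proves the first bound. For the second, $|\Re z-x(\theta)|\lesssim\Im z$ implies
$$\Big|\pi1_{x\ge x(\theta)}-\arg(z-x)+\Im z\,\Re\frac1{z-x}\Big|\lesssim\frac{(\Im z)^2}{|z-x|^2},$$
and we integrate in $x$.

## 3. Resolvent entries

**Lemma 2.** Assume (2), and let $\zeta=E+i\eta$ with $1-d\lesssim E\lesssim1$ and $0<\eta\le1$. There is $C_0\ge1$ such that for every $D$ and all $j,k$,
$$\mathbb P\big(|R_{jk}|>C_0\ \text{ or }\ |R_{kk}|<1/C_0\big)\lesssim(N\eta)^{-D}.$$

*Proof.* Fix $E$ and $D>32$. Let $\Pi$ be the supremum, over $j,k$ and $\eta\le1$, of $(N\eta)^D$ times this probability. It is finite for each $n$.

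*Step 1: a priori bounds.* The Ward identity $\sum_l|R_{jl}|^2=|\Im R_{jj}|/\eta$ gives
$$\eta|(R^2)_{jk}|\le|R_{jj}R_{kk}|^{1/2}.\tag{8}$$
So when the height is lowered from $u\eta$ to $\eta$, the quantities $1/|R_{kk}|$ and $\max_{j,k\in S}|R_{jk}|$, for any index set $S$, grow by at most the factor $u$.

Let $\tilde R$ be the resolvent of $H$ with row and column $k$ removed. Use $\tilde R_{jl}=R_{jl}-R_{jk}R_{kl}/R_{kk}$ at height $u\eta$. With $C_1=2C_0^3$ we obtain
$$\mathbb P(|R_{jl}|>C_1u)+\mathbb P(|\tilde R_{jl}|>C_1u)\lesssim\Pi(Nu\eta)^{-D},\qquad u\ge1.\tag{9}$$
(If $u\eta>1$, both events are empty.) Let $\ell$ be a large constant. Integrating (9) gives
$$\mathbb E(|R_{jj}|-C_1\ell)_++\mathbb E(|\tilde R_{jj}|-C_1\ell)_+\lesssim\ell^{1-D}\Pi(N\eta)^{-D}.\tag{10}$$

Call an event *rare* if its probability is at most $(C\ell^{-D}\Pi+C_\ell)(N\eta)^{-D}$, with $C$ independent of $\ell$. We may assume that $N\eta$ is large in terms of $\ell$, since otherwise every event is rare. For given $j\ne k$, (9) and (10) show that outside a rare event
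$$|\tilde R_{jj}|\lesssim\ell,\qquad N^{-1}\sum_l|\tilde R_{ll}|\lesssim\ell,\qquad\max_{l,l'}|\tilde R_{ll'}|\lesssim N^{1/16}.\tag{11}$$

*Step 2: concentration.* Let $v$ be column $k$ of $H$, and let $\sum'$ run over the block not containing $k$. We claim that for any fixed $\varepsilon=\varepsilon(\ell)$, outside a rare event,
$$|(\tilde Rv)_j|\le\varepsilon,\qquad\Big|v^*\tilde Rv-N^{-1}{\sum_l}'\tilde R_{ll}\Big|\le\varepsilon.\tag{12}$$
By Lemma 1, couple $v$ entrywise with $v'$ so that $|v'_l|\le4N^{-1/8}$ and $\mathbb P(v_l\ne v_l')\lesssim N^{-3/2}$. Condition on $\tilde R$ satisfying (11). Rosenthal's inequality and its version for quadratic forms [9] give
$$\mathbb E|(\tilde Rv')_j|^q\lesssim\Big(N^{-1}\sum_l|\tilde R_{jl}|^2\Big)^{q/2}+N^{1-q/16},$$
$$\mathbb E\Big|v'^*\tilde Rv'-N^{-1}{\sum_l}'\tilde R_{ll}\Big|^q\lesssim\big(N^{-2}\|\tilde R\|_{HS}^2\big)^{q/2}+N^{2-q/16}.$$
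(The second follows by separating the diagonal, decoupling, and applying Rosenthal's inequality in each variable.) By the Ward identity both leading terms are $O((\ell/N\eta)^{q/2})$. Taking $q$ large proves (12) for $v'$. The linear bound also holds for $(v'^*\tilde R)_j$, and with the summand $l=j$ omitted.

Let $J=\{l:v_l\ne v_l'\}$. Then $\mathbb P(|J|>2D)\lesssim N^{-D}$ and $\mathbb E|J|^2\le1$. The set $J$ is independent of $\tilde R$, and the event $\{l\in J\}$ is independent of $(\tilde R,(v'_{l'})_{l'\ne l})$. So a union bound shows that outside a rare event, the entries of $\tilde R$ on $J\cup\{j\}$ are at most $C_1\ell$, and $(\tilde Rv')_l$ and $(v'^*\tilde R)_l$ are bounded for all $l\in J$. Since $\max|v_l-v_l'|\to0$, (12) follows.

*Step 3: closing the estimate.* We have $1/R_{kk}=\zeta-v^*\tilde Rv$ and $R_{jk}=R_{kk}(\tilde Rv)_j$. The Ward identity gives $|\sum'(\tilde R_{ll}-R_{ll})|\le1/\eta$. So outside a rare event,
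$$\Big|1/R_{kk}-\zeta+N^{-1}{\sum_l}'R_{ll}\Big|\le2\varepsilon,\qquad|R_{jk}|\le|R_{kk}|\le C_1\ell.\tag{13}$$
Take $4\varepsilon=(C_1\ell)^{-2}$. For $k'$ in the block of $k$, (13) gives $|R_{kk}-R_{k'k'}|\le1$ outside a rare event. With (10),
$$\mathbb E(|R_{kk}-R_{k'k'}|-1)_+\le(C\ell^{1-D}\Pi+C_\ell)(N\eta)^{-D}.$$
Average over $k'$ and use Markov's inequality. Outside an event of this probability, $R_{kk}$ is within $2$ of the diagonal average of its block.

The two block traces differ by $(n-p)/\zeta=O(N)$. So (13) becomes $1/R_{kk}+d^{\pm1}R_{kk}=O(1)$, with a constant independent of $C_0$, $\ell$ and $D$. This bounds $|R_{kk}|^{\pm1}$ by a constant, which we take as $C_0$. Therefore $\Pi\le C\ell^{1-D}\Pi+C_\ell$, and a large $\ell$ gives $\Pi\lesssim1$. ∎

Fix a set $S$ of at most five indices. Let $\Gamma$ be the supremum of $1+\max_{j,k\in S}|R_{jk}|$ over all Hermitian perturbations $\Delta$ of $H$ supported on $S\times S$ with $\|\Delta\|\le4\delta_n$. The perturbed $S\times S$ block is $(1-R_S\Delta)^{-1}R_S$. Apply this at height $u\eta$ and descend as in Step 1. We get $\mathbb P(\Gamma>1+2C_0u)\lesssim(Nu\eta)^{-D}$ for $u\ge1$. Thus, for every $q$,
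$$\|\Gamma\|_q\lesssim1+1/\nu\qquad\text{on }\mathcal C_{10}.\tag{14}$$

## 4. The loop equation and the local law

For a smooth function $U$ of $Y$, define a norm $[U]_q$ as follows. Choose a row, a set of positions in it, and two entries of that row. Reverse the signs in the chosen set. Then let the two entries range over numbers of modulus at most $\delta_n$, real if $\kappa=1$. Take the supremum of the absolute values of $U$ and its derivatives of order at most five in these two entries. Let $[U]_q$ be the largest $L^q$ norm of this supremum over all the choices.

Hölder's inequality holds for these norms up to a constant. Sign changes preserve (2), so (14) gives $[R_{jk}]_q\lesssim(1+1/\nu)^6$.

Up to deterministic terms, $L=\log\det(\zeta-H)$ and $tL'=(t\dot z/2\zeta)\operatorname{tr}R$. By (4) and (8), their derivatives of orders one to five are $O(\Gamma^5)$. By interlacing, changing one row of $Y$ changes $tL'$ by $O(1)$.

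Let $\partial_{jk}$ be $\partial/\partial Y_{jk}$ in the real case and $\partial/\partial\bar Y_{jk}$ in the complex case. With $j$ in the first block and $k$ in the second, put
$$\mathcal D_\omega=N^{-1}\sum_{j,k}R_{kj}(\omega)\,\partial_{jk}.$$
Then $\mathcal D_{\omega_1}L(\omega_2)=-\sigma K(\omega_1,\omega_2)$.

**Lemma 3 (loop equation).** Let $\Phi$ be a smooth function of $Y$ that depends only on its singular values. For $\omega\in\mathcal C_{10}$ and $q>1$,
$$\mathbb E[L'(1-\xi)\Phi]=\mathbb E[\kappa K(\omega,\omega)\Phi+\mathcal D_\omega\Phi]+O\big((1+1/\nu)^6[\Phi]_q\big).$$

*Proof.* Let $U=R_{kj}\Phi$. Taylor expansion in $Y_{jk}$ and (2) give
$$\mathbb E[Y_{jk}U]=N^{-1}\mathbb E\,\partial_{jk}U+O\big(N^{-3/2}\max|\mathbb E\,U_2|\big)+O(N^{-2}[U]_1),$$
where $U_2$ ranges over the second derivatives of $U$ in that entry.

Each $U_2$ changes sign when row $j$ is negated. Negate its $n$ entries one at a time. An entry and its negative have the same first two moments, so each step changes the expectation by $O(N^{-3/2}[U]_1)$. Hence $|\mathbb E\,U_2|\lesssim N^{-1/2}[U]_1$.

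Now sum over the $N^2$ pairs $(j,k)$. We have $\sum Y_{jk}R_{kj}=zT-p$ and $\partial_{jk}R_{kj}=R_{kk}R_{jj}+\kappa R_{kj}^2$. The first identity in (5) completes the proof. ∎

**Lemma 4 (local law).** For every $q$, $\|tL'(\omega)\|_q\lesssim1$ on $\mathcal C_{10}$.

*Proof.* Since $\Im\operatorname{tr}R<0$, (5) gives $\Im[(\dot z/\zeta)(1-2\xi)]>0$. By (4), this forces $|1-\xi|\ge1/4$, and so $|1-\xi|\asymp1+|\xi|$. The Ward identity and (5) also give
$$tN^{-1}\|R\|_{HS}^2\lesssim1+|\xi|.$$

Suppose first that $\nu\ge1$. Put $Q=tL'(1-\xi)$ and $W=1+|Q|$. Then $(1+|\xi|)^2\lesssim W$. Using $\eta\|R^2\|_{HS}\le\|R\|_{HS}$, we get
$$t|K(\omega,\omega)|\lesssim W^{1/2},\qquad t|\mathcal D_\omega Q|+t|\mathcal D_\omega\bar Q|\lesssim(1+|\xi|)\,tN^{-1}\|R\|_{HS}^2\lesssim W.$$
Take $\Phi=Q^{q-1}\bar Q^q$ with $q$ an integer. Changing one row changes $W$ by at most a constant factor, and the derivatives of $Q$ are $O(\Gamma^5W)$. By (14) and Hölder's inequality, $[\Phi]_r\lesssim\|W\|_{2q}^{2q-1}$ for $1<r<2q/(2q-1)$. Lemma 3 gives
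$$\mathbb E|Q|^{2q}\lesssim\mathbb EW^{2q-1/2}+\|W\|_{2q}^{2q-1}.$$
So $\|Q\|_{2q}\lesssim1$, and $|tL'|\le4|Q|$.

If $\nu<1$, compare with $\omega_1=1/\Lambda(\theta)+i\theta\in\mathcal C_{10}$. Since $|z-z_1|\lesssim\Im z_1$,
$$\Im z\,\Big|\frac1{z-x}-\frac1{z_1-x}\Big|\lesssim\frac{(\Im z_1)^2}{|z_1-x|^2}.$$
Then (7) gives $|tL'(\omega)|\lesssim|t_1L'(\omega_1)|+1$. ∎

**Lemma 5.** For $\omega_1,\omega_2\in\mathcal C_{20}$,
$$\Big\|K(\omega_1,\omega_2)-\frac{w_1w_2}{1-w_1w_2}\Big\|_q\lesssim\frac{1/\nu_1+1/\nu_2}{t_1+t_2+|\theta_1-\theta_2|}.$$
The same holds with $\bar\omega_2,\bar w_2$ in place of $\omega_2,w_2$.

*Proof.* Use (6). Lemma 4 gives $\|\dot z\xi\|_q\lesssim\nu^{-1}\sin\theta$. Also
$$|z_1-z_2|=4\Big|\sinh\frac{\omega_1+\omega_2}2\,\sinh\frac{\omega_1-\omega_2}2\Big|\gtrsim(\sin\theta_1+\sin\theta_2)|\omega_1-\omega_2|,$$
and similarly $|z_1-\bar z_2|\gtrsim(\sin\theta_1+\sin\theta_2)|\omega_1+\bar\omega_2|$. This leaves only the unconjugated case with $|\omega_1-\omega_2|<t_1/4$. There we apply Cauchy's formula to $\dot z\xi$ on the circle $|\omega-\omega_1|=t_1/2$, which lies in $\mathcal C_{10}$. ∎

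## 5. The characteristic function, and proof of (b)

Fix $A\ge1$. Put $\Theta=\Theta_{40A}$ and $\tau(\theta)=A/\Lambda(\theta)$, so that $\tau\le\frac1{40}\sin\theta$ on $\Theta$. For $0\le u\le u_*=\pi/80$ and $\theta\in\Theta$, let
$$\omega_u(\theta)=\max(u,\tau(\theta))+i\theta_u,$$
where $\theta_u$ is the point of $[40u,\pi-40u]$ nearest to $\theta$. This path lies in $\mathcal C_{20}$, is constant for $u\le\tau(\theta)$, has bounded speed, and ends at $\omega_*=u_*+i\pi/2$. By (3), $\nu\gtrsim A\max(u,\tau)/\tau$ along it.

For a real measure $\mu$ on $\Theta$ with total variation $\|\mu\|$, put $w_u=e^{-\omega_u}$ and
$$F_u=\int\Im L(\omega_u)\,d\mu,\quad\beta(u)=\frac\kappa2\int\arg(1-w_u^2)\,d\mu,\quad v(u)=\sigma\sum_{k\ge1}\frac1k\Big(\int\Im w_u^k\,d\mu\Big)^2.$$

**Proposition 6.** If $\|\mu\|\le1$, then, with a constant independent of $A$,
$$\mathbb Ee^{iF_0}=e^{i(\beta(0)-\beta(u))-(v(0)-v(u))/2}\,\mathbb Ee^{iF_u}+O\big(\|\mu\|(u+1/A)\big).$$

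*Proof.* We have $v(u)=\sigma\iint C(\omega_u(\theta),\omega_u(\theta'))\,d\mu\,d\mu$, where
$$C(\omega_1,\omega_2)=\tfrac12\log\frac{|1-w_1w_2|}{|1-w_1\bar w_2|}.$$
Differentiate $\phi(u)=\mathbb Ee^{iF_u}$ and apply Lemma 3 at $\omega_u(\theta)$ with $\Phi=e^{\pm iF_u}$. Here $[\Phi]_2\lesssim1$, by (14) and Minkowski's inequality. Replace each $K$ by its main term from Lemma 5. These main terms are derivatives:
$$\frac{w^2}{1-w^2}=\tfrac12\partial_\omega\log(1-w^2),\qquad\frac{w_1w_2}{1-w_1w_2}=\partial_{\omega_1}\log(1-w_1w_2).$$
The replacement errors and $\|L'\xi\|_1$ are bounded by sums of terms $O(1/(t\nu))$. Therefore, for almost every $u$,
$$\phi'=\Big(i\beta'-\frac{v'}2\Big)\phi+O\Big(\|\mu\|+\frac1A\int\frac{\tau\,d|\mu|}{\max(u,\tau)^2}\Big).$$
The error has integral $O(\|\mu\|(u+1/A))$ over $[0,u]$. The claim follows by variation of constants once we know that $v(0)\ge v(u)-O(1)$ for all $u$.

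To see this, let $t=\max(u,\tau(\theta),\tau(\theta'))$, and replace the two arguments of $C$ by $t+i\theta$ and $t+i\theta'$. They move by $O(t)$, and both moduli in $C$ remain $\gtrsim t$. So $C$ changes by $O(1)$, which gives
$$v(u)=2\sigma\int_u^\infty\sum_{k\ge1}e^{-2kr}\Big(\int_{\{\tau<r\}}\sin k\theta\,d\mu\Big)^2dr+O(1).$$
The integral is nonincreasing in $u$. ∎

The points $\sqrt{y_n}\,z(\omega_*)$ converge to a nonreal $z_0$, and $G_n(\arg(z_0-\cdot))$ is tight by (T1). By Lemma 4, $\Im L(\omega_*)$ is tight as well. Since $F_{u_*}=\mu(\Theta)\Im L(\omega_*)$, Proposition 6 gives
$$\mathbb Ee^{iF_0}-e^{-v(0)/2}\to0\quad\text{as }\|\mu\|\to0,\text{ uniformly in large }n.\tag{15}$$

Put $\lambda(\theta)=\sqrt{y_n}\,x(\theta)=1+y_n+2\sqrt{y_n}\cos\theta$. Let $V_n$ denote $V$ with $y_n$ in place of $y$. For right-continuous $f\in BV$, let $\mu_f$ be the measure on $\Theta$ that corresponds to $df/\pi$ under $\lambda$.

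**Corollary 7.** Fix $A$, and take $\mu=\mu_f$ in (ii) and (iii). Uniformly in $f$:

1. The $|m|$-mass outside $x(\Theta)$ is $O_{\mathbb P}(1)$.
2. $G_n(f)-F_0=O_{\mathbb P}(\|df\|)$.
3. $v(0)\lesssim V_n(f)+\big(|df|(\lambda([0,\pi]\setminus\Theta))\big)^2$.

*Proof.* (i) A unit point mass at an endpoint of $\Theta$ has $v(0)\lesssim1$, because $\tau=\frac1{40}\sin\theta$ there. Applying (15) to its small multiples shows that $\Im L(\tau+i\theta)$ is tight at both endpoints. By (7), so is $Z(x(\theta))$. Finally, the Marchenko–Pastur mass outside $\Theta$ is $O(A)$, and $m(\mathbb R)=0$.

(ii) We have $G_n(f)=\int Z(x/\sqrt{y_n})\,df(x)$. Use (7) and Lemma 4 on $\lambda(\Theta)$, and (i) elsewhere.

(iii) Extend $\tau$ by constants, and $\mu_f$ by its definition, to all of $[0,\pi]$. This changes $\sqrt{v(0)}$ by at most a constant times the added mass. The function $\tau$ is $1$-Lipschitz, since $|\tau'|\le4\tau/\sin\theta$ on $\Theta$. By duality,
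$$\sqrt{v(0)/\sigma}=\sup\int U(\tau(\theta),\theta)\,d\mu_f,$$
over finite sums $U(t,\theta)=\sum c_ke^{-kt}\sin k\theta$ with $\sum kc_k^2\le1$.

The function $U(t+\tau(\theta),\theta)$ has bounded Dirichlet integral on the half-strip and vanishes at $\theta=0,\pi$. By the Dirichlet principle, the sine coefficients $c_k'$ of its trace at $t=0$ satisfy $\sum kc_k'^2\lesssim1$. Integration by parts shows that $\int\sin k\theta\,d\mu_f$ is $k/2$ times the $k$-th cosine coefficient of $f\circ\lambda$. Cauchy–Schwarz finishes the proof. ∎

**Proof of Theorem (b).** Take $A=1$ and define
$$\Sigma_n^2=\sigma\sum_{k\ge1}\frac1k\Big(\int e^{-k/\Lambda(\theta)}\sin k\theta\,d\mu_f\Big)^2.$$
This is $v(0)$ for $\mu_f$. By dominated convergence the $k$-th integral tends to $k\hat f_k/2$, so Fatou's lemma gives $\Sigma_n\to\infty$. Apply (15) to $h\mu_f/\Sigma_n$ for each fixed real $h$, and use Corollary 7(ii). ∎

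For example, if $f=1_{[E,\infty)}$ with $a<E<b$, then $\Sigma_n^2=\frac\sigma{2\pi^2}\log n+O(1)$.

## 6. Decorrelation at the microscopic scale

**Proposition 8.** There is an absolute constant $C_*$ with the following property. Suppose
$$2\le M\le N^{1/100},\quad M^{-1}\le Nt_j\le M,\quad\sin\theta_j\ge M^{-1}\ \ (j=1,2),\quad|\theta_1-\theta_2|\ge M^{-1}.$$
Let $\Psi$ be $1$, $t_2L'(\omega_2)$ or $\overline{t_2L'(\omega_2)}$. Then
$$|\mathbb E[t_1L'(\omega_1)\Psi]|\lesssim M^{C_*}N^{-1/8}.$$

*Proof.* Write $O^*$ for a bound that holds up to an absolute power of $M$. For random quantities it is meant in every $L^q$.

Put $\Lambda=\Lambda(\theta_1)$, so that $NM^{-2}\lesssim\Lambda\le4N$. Use the local variable $u$ defined by $\omega=i\theta_1+u/\Lambda$, in the sector
$$|\Im u|\le\Re u,\qquad cM^{-3}\le\Re u\le2N^{1/2},$$
with $c$ small. These points lie in $\mathcal C_{20}$. Regard $L$ as a function of $u$, and set $s=\partial_uL$ and $D_u=\Lambda^{-1}\mathcal D_\omega$. Lemma 4 and Cauchy's formula give $[s^{(k)}(u)]_q=O^*(|u|^{-k-1})$.

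Since $z/\dot z^2=-N/\Lambda$ at $u=0$, we have $\xi=-s\,(1+O^*(|u|/N))$, where the last factor is deterministic and analytic. So Lemma 3 and (6) become
$$\mathbb E[(s+s^2-\kappa s')(u)\,\Phi]=\mathbb E[D_u\Phi]+O^*([\Phi]_2/N),\tag{16}$$
$$\begin{aligned}D_uL(v)&=-\sigma\frac{s(u)-s(v)}{u-v}+O^*(1/N),\\ D_u\overline{L(v)}&=-\sigma\frac{1+s(u)+\overline{s(v)}}{u+\bar v}+O^*(1/N).\end{aligned}\tag{17}$$
For the errors we used that the divided difference of $s$ is $O^*(1/|uv|)$. Lemma 5 and Cauchy's formula give $D_u\Psi=O^*(1/N)$. Errors that are analytic or antianalytic in a variable may be differentiated in it, after shrinking the sector.

For $\epsilon=\pm1$ and $20M\le r\le r_1=N^{1/2}$, define
$$\Psi_r=\Psi\exp\big(i\epsilon\,\Im(L(r)-L(r_1))\big),\qquad h_r(u)=\mathbb E[s(u)\Psi_r].$$
Then $[\Psi_r]_q=O^*(1)$, and $h_{r_1}=\mathbb E[s\Psi]$ for either sign $\epsilon$. It suffices to show $h_{r_1}(u_1)=O^*(N^{-1/8})$ at $u_1=\Lambda t_1\le4M$.

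*Step 1: a differential equation in $u$.* Write $\langle\Phi\rangle=\mathbb E[\Phi\Psi_r]$, $h=h_r$ and $\partial=\partial_u$. Let $\approx$ denote equality up to $O^*(1/r)$. For $|u|\le r/2$, (17) gives $D_u\Psi_r=O^*(1/r)$. So for any fixed polynomial $\Phi$ in $s(u),s'(u),\dots$,
$$\big\langle(s+s^2-\kappa s')\Phi+\sigma\,\mathfrak d\Phi\big\rangle\approx0,\tag{18}$$
where $\mathfrak d$ is the derivation with $\mathfrak ds^{(k)}=s^{(k+2)}/(k+2)$.

In the complex case, $\Phi=1$ and $\Phi=s$ give $\langle s^2\rangle\approx-h$ and $\langle s^3\rangle\approx(1-\frac12\partial^2)h$. Then $\Phi=s'$ gives $(\partial^3-\partial)h\approx0$.

In the real case, take $\Phi=1,s,s',s^2,s''$ in turn and use the product rule. This gives
$$\begin{aligned}
\langle s^2\rangle&\approx(-1+\partial)h,\\
\langle s^3\rangle&\approx(1-\tfrac32\partial-\tfrac12\partial^2)h,\\
\langle s'^2\rangle&\approx(-\tfrac16\partial+\tfrac12\partial^3)h,\\
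\langle ss''\rangle&\approx(\tfrac16\partial-\tfrac12\partial^2)h,\\
\langle ss'''\rangle&\approx(\tfrac14\partial^2-\tfrac12\partial^3-\tfrac14\partial^4)h,\\
\langle s^4\rangle&\approx(-1+\tfrac32\partial+\partial^2-\tfrac16\partial^3)h,\\
\langle s^2s''\rangle&\approx(-\tfrac16\partial+\tfrac5{12}\partial^2-\tfrac14\partial^4)h,\\
\langle ss'^2\rangle&\approx(\tfrac1{12}\partial-\tfrac1{24}\partial^2-\tfrac14\partial^3+\tfrac1{24}\partial^4)h.
\end{aligned}$$
For $\Phi=6s'^2+2ss''+5s'''$, equation (18) reads
$$6(1-\partial)\langle ss'^2\rangle+(2+5\partial)\langle s^2s''\rangle+(5+\partial)\langle ss'''\rangle+\tfrac12\partial^2\langle s^4\rangle+\partial^2\langle s'^2\rangle+2\partial^5h\approx0.$$
Substitution gives $\frac16(\partial-5\partial^3+4\partial^5)h\approx0$. So in both cases, for real $u\in[u_1,r/4]$,
$$P(\partial)h_r=O^*(1/r),\qquad P(x)=x(x^2-1)(x^2-\tfrac14).\tag{19}$$

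*Step 2: a differential equation in $r$.* Let $\Phi=s(u)\Psi_r$, with $u$ near $u_1$. By (17), up to errors $O^*(r^{-2})$,
$$D_rs(u)=\frac\sigma r s'(u),\qquad D_r\overline{s(u)}=-\frac\sigma r\overline{s'(u)},\qquad D_r\Psi_r=\epsilon\gamma\Psi_r,\qquad D_r\bar\Psi_r=-\epsilon\gamma\bar\Psi_r,$$
where
$$\gamma=\frac\sigma{4r}-\frac\sigma{2(r+r_1)}\le\frac\sigma{4r}.$$
Apply (16) at the point $r$ to $\Phi$ and to $\bar\Phi$. Since $s(r)^2$ and $s'(r)$ are $O^*(r^{-2})$, both $\mathbb E[s(r)\Phi]$ and $-\mathbb E[\overline{s(r)}\Phi]$ equal $\sigma r^{-1}\partial h_r+\epsilon\gamma h_r+O^*(r^{-2})$. Hence
$$\partial_rh_r=\frac\epsilon2\,\mathbb E\big[(s(r)-\overline{s(r)})\Phi\big]=\frac{\epsilon\sigma}r\,\partial h_r+\gamma h_r+O^*(r^{-2}).\tag{20}$$

*Step 3: solving the equations.* For each root $\rho$ of $P$, let $P_\rho$ be the Lagrange polynomial that equals $1$ at $\rho$ and $0$ at the other roots. Put $h_{r,\rho}=P_\rho(\partial)h_r$. Then $h_r=\sum_\rho h_{r,\rho}$, and (19) says $(\partial-\rho)h_{r,\rho}=O^*(1/r)$. So (20) gives
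$$\partial_rh_{r,\rho}(u_1)=(\epsilon\sigma\rho/r+\gamma)\,h_{r,\rho}(u_1)+O^*(r^{-2}).$$

If $\rho\ne0$, choose $\epsilon=-\operatorname{sgn}\rho$. The coefficient is then at most $-1/(4r)$. Integrating from $20M$ to $r_1$ gives $h_{r_1,\rho}(u_1)=O^*(r_1^{-1/4})=O^*(N^{-1/8})$.

If $\rho=0$, then $\partial h_{r_1,0}=O^*(N^{-1/2})$, and $h_{r_1,0}(N^{1/4})=O^*(N^{-1/4})$ by the bounds on $s^{(k)}$. Integrating in $u$ gives $h_{r_1,0}(u_1)=O^*(N^{-1/4})$. ∎

## 7. Functions of bounded variation

**Lemma 9.** Let $g\in BV$ be continuous, fix $A$, and take $\mu=\mu_g$. Then $G_n(g)-F_0\to0$ in probability.

*Proof.* The measure $|dg|$ has no atoms. By (T2) and Corollary 7(i), the part of $\int Z(x/\sqrt{y_n})\,dg(x)$ outside $\lambda(\Theta)$ tends to zero. The rest of the difference is $\int U\,d\mu$, where
$$U(\theta)=\pi Z(x(\theta))-\Im L(\tau+i\theta).$$
By (7), $\|U(\theta)\|_2\lesssim A$. So it suffices to treat $\sin\theta\ge\varepsilon$ for each fixed $\varepsilon>0$. Constants may now depend on $\varepsilon$ and $A$.

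Let $M=N^c$ with $c>0$ small, and $t_*=1/(MN)$. Write $U=U_1+U_2$, where
$$U_1=\pi Z(x(\theta))-\Im L(t_*+i\theta),\qquad U_2=-\int_{t_*}^\tau\Im L'(t+i\theta)\,dt.$$

Proposition 8 with $\Psi=1$ gives $\mathbb E|\Im T|=|\Im\mathbb ET|\lesssim N$ for $t_*\le t\le\tau$. Also $|\partial_z(T-T_0)|\le(|\Im T|+|\Im T_0|)/\Im z$. Integrating down from $\tau$, we get $\mathbb E|L'(t_*+i\theta)|\lesssim N\log M$. By (7), $\mathbb E|U_1|\lesssim M^{-1}\log M\to0$.

By (7) at both heights, $\|U_2\|_2\lesssim1$. By Proposition 8, $\mathbb EU_2(\theta)U_2(\theta')\to0$ uniformly for $|\theta-\theta'|\ge1/M$. The remaining pairs have $|\mu|\otimes|\mu|$-measure $o(1)$. Hence $\int U_2\,d\mu\to0$ in $L^2$. ∎

For continuous, compactly supported $g$ we have
$$V(g)+V_n(g)\lesssim\|g\|_{H^{1/2}}^2.\tag{21}$$
Indeed, extend $g$ harmonically to both half-planes, and pull it back to the unit disc by the conformal map $w\mapsto1+y_n+\sqrt{y_n}(w+1/w)$. The Dirichlet integral is preserved, and the boundary values are $g\circ\lambda$. The Dirichlet principle gives (21).

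**Proposition 10.** Let $g_j$ be continuous and compactly supported, with $\sup_j\|dg_j\|<\infty$ and $\|g_j\|_\infty+\|g_j\|_{H^{1/2}}\to0$. Then $G_n(g_j)\to0$ in probability as $n\to\infty$ and then $j\to\infty$.

*Proof.* By scaling, assume $\|dg_j\|\le1$. Fix $A$, $u>0$ and $h\in[-1,1]$. Apply Proposition 6 to $\mu=h\mu_{g_j}$.

By (3), $\tau\le u$ on $\Theta$ for large $n$. Every interval has $\mu$-measure $O(\|g_j\|_\infty)$. Integration by parts and Lemma 4 therefore show that $F_u$, $\beta(u)$ and $v(u)$ vanish in the iterated limit.

The function $\arg(1-w_0^2)$ is bounded and tends to $\pi/2-\theta$ locally uniformly. So $\beta(0)=O(\|g_j\|_\infty)+o(1)$. Corollary 7(iii) and (21) give $v(0)\lesssim\|g_j\|_{H^{1/2}}^2+o(1)$. With Lemma 9,
$$\limsup_j\limsup_n|\mathbb Ee^{ihG_n(g_j)}-1|\lesssim u+1/A.$$
Let $u\to0$ and $A\to\infty$. Convergence of characteristic functions to $1$ on $[-1,1]$ implies the claim. ∎

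## 8. Sobolev functions

**Proposition 11.** There is an absolute $\alpha_0<1$ such that for $\alpha_0<\alpha<1$, the variables $G_n(f)$ are tight, uniformly over continuous $f$ with $\|f\|_{H^\alpha}\le1$.

*Proof.* Expand $f\circ\lambda$ in its uniformly convergent Faber–Schauder series
$$f\circ\lambda=\text{affine function}+\sum_Ic_I\psi_I.$$
Here $I$ runs over the dyadic subintervals of $[0,\pi]$, $\psi_I$ is the tent of height one on $I$, and $|c_I|\le\operatorname{osc}_{\lambda(I)}f$. The fractional Morrey inequality states that
$$(\operatorname{osc}_Jf)^2\lesssim|J|^{2\alpha-1}\iint_{J^2}\frac{|f(x)-f(x')|^2}{|x-x'|^{1+2\alpha}}\,dx\,dx'.$$
Since $\lambda$ is monotone and Lipschitz, it follows that
$$\sum_{|I|=\ell}c_I^2\lesssim\ell^{2\alpha-1}.\tag{22}$$

*Step 1: the edges.* Add the affine part and the terms with $I$ touching $0$ or $\pi$, and extend the sum by constants outside $\lambda([0,\pi])$. Each tent has total variation $2$ and $V_n=O(1)$. By (22), this sum has bounded total variation and bounded $V_n$. Its statistic is tight by (15) and Corollary 7.

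Call $I$ *good* if it touches neither endpoint and lies in $\Theta_{20}$. By (3), all remaining intervals lie outside $\Theta_A$ for some fixed $A$. Their terms have a bounded sum by (22). So by Corollary 7(i), they and the part of $f$ outside $\lambda([0,\pi])$ contribute $O_{\mathbb P}(1)$.

It remains to bound $\sum_{I\text{ good}}c_IS_I$, where $S_I$ is the integral of $\psi_I$, viewed as a function of $x(\theta)$, against $m$.

*Step 2: a representation of $S_I$.* Let $I$ be good, of length $\ell$. Put $\phi(t)=\int\Im L(t+i\theta)\psi_I'(\theta)\,d\theta$ and $t_0=\ell/40$. Then
$$-\pi S_I=\phi(0+)=\phi(t_0)-t_0\phi'(t_0)+\int_0^{t_0}t\phi''(t)\,dt.$$
The Cauchy–Riemann equations give
$$\phi=-\int\Re L'\,\psi_I\,d\theta,\qquad\phi'=\int\Im L'\,\psi_I'\,d\theta,\qquad\phi''=\int\Re L'\,d\psi_I'.$$
So $S_I$ is an integral of $tL'$ and its conjugate against measures of mass $O(1)$ on $(0,t_0]\times I\subset\mathcal C_{20}$. These measures give mass $O(\varepsilon)$ to $\{t\le\varepsilon\ell\}$. In particular, $\|S_I\|_2\lesssim1$.

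*Step 3: covariances.* Put $M=\ell^{-c}$, where $c>0$ is a small absolute constant. We claim that the matrix $(\mathbb ES_IS_J)$, indexed by the good intervals of length $\ell$, has operator norm $O(\ell^{-1}M^{-1/2})$. We may assume that $\ell$ is small.

Suppose first that $N\ell<M^{-4}$. Apply (7) at $t=1/\Lambda(\theta)$. It shows that a $\theta$-interval of length $O(1/N)$ meeting $\Theta_{20}$ has $|m|$-mass bounded in $L^2$. So the trace of the matrix is $O(N)$, which proves the claim in this case.

Now suppose $N\ell\ge M^{-4}$. Call $I,J$ *separated* if their distance is at least $1/M$ and $\sin\theta\ge1/M$ on both. Only $O(\ell^{-2}/M)$ pairs are not separated. For a separated pair, $\theta_1\in I$, $\theta_2\in J$ and $t_1,t_2\in[\ell/M,\ell]$, we show that
$$|\mathbb E[t_1L'(\omega_1)\Psi]|\lesssim1/M,\qquad\Psi=t_2L'(\omega_2)\text{ or its conjugate}.$$

- If $N\ell\le M^4$, apply Proposition 8 with $M^5$ in place of $M$. For small $c$, we have $M^5\le N^{1/100}$ and $M^{5C_*}N^{-1/8}\le1/M$.
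- If $N\ell>M^4$, then $\nu_1,\nu_2\gtrsim M$ and $[\Psi]_2\lesssim1$. Lemma 5 and Cauchy's formula give $\|\mathcal D_{\omega_1}\Psi\|_2\lesssim M$ and $\|K(\omega_1,\omega_1)\|_2\lesssim M+1/(t_1\nu_1)$. Lemma 3 then gives the bound $O(1/\nu_1+\ell M)=O(1/M)$.

By Step 2, $|\mathbb ES_IS_J|\lesssim1/M$ for separated pairs. So the Hilbert–Schmidt norm of the matrix is $O(\ell^{-1}M^{-1/2})$, which proves the claim.

Together with (22), this gives
$$\Big\|\sum_{I\text{ good},\ |I|=\ell}c_IS_I\Big\|_2^2\lesssim\ell^{2\alpha-2+c/2}.$$
These norms are summable over dyadic $\ell$ when $\alpha>\alpha_0:=1-c/4$. ∎

## 9. Proofs of (a) and (c)

**Proof of (a).** By the Cramér–Wold device it suffices to treat one function $f=f_1+f_2$. We may assume $\alpha<1$. By (T2), we may also assume that $f_1$ and $f_2$ have compact support.

Mollify, and then approximate in $C^1$ by polynomials times a fixed cutoff equal to one near $[a,b]$ and on the supports. This approximates $f_1$ uniformly and in $H^{1/2}$, with bounded total variation. It approximates $f_2$ in $H^\alpha$.

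By (T1) and (T2), the theorem holds for the approximants. By Propositions 10 and 11, the statistics of the remainders vanish in the iterated limit. By uniform convergence and (21), the limiting means and variances converge to those of $G(f)$. ∎

**Proof of (c).** If $V(f)=\infty$, then $G_n(f)$ is not tight, by (b).

Suppose $V(f)<\infty$. After rescaling $[a,b]$ to $[-1,1]$, Douglas's formula reads
$$V(f)=\frac1{\pi^2}\iint\Big(\frac{f(x)-f(x')}{x-x'}\Big)^2\frac{1-xx'}{\sqrt{1-x^2}\sqrt{1-x'^2}}\,dx\,dx'.$$
The last factor is at least one. So $f\in H^{1/2}(a,b)$, and in particular $f$ has no jumps there. Reflecting evenly at $a$ and $b$ and cutting off gives a continuous $\tilde f\in BV\cap H^{1/2}(\mathbb R)$ equal to $f$ on $[a,b]$. Part (a) applies to $\tilde f$.

By (3) and $y_n-y=O(n^{-2/3})$, we have $\lambda(\Theta_A)\subset[a,b]$ for a large fixed $A$. (If $y=1$, there is nothing to check at $a=0$.) The function $f-\tilde f$ vanishes on $[a,b]$ and is continuous at both endpoints. So Corollary 7(i) and (T2) give $G_n(f-\tilde f)\to0$ in probability. ∎

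## References

1. G. Anderson, O. Zeitouni, A CLT for a band matrix model, *Probab. Theory Related Fields* 134 (2006).
2. Z. Bai, J. Silverstein, CLT for linear spectral statistics of large-dimensional sample covariance matrices, *Ann. Probab.* 32 (2004).
3. Z. Bai, J. Silverstein, *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed., Springer, 2010.
4. Z. Bai, X. Wang, W. Zhou, Functional CLT for sample covariance matrices, *Bernoulli* 16 (2010).
5. P. Bourgade, J. Huang, Loop equations characterize random matrix statistics, arXiv:2607.07617.
6. P. Bourgade, K. Mody, M. Pain, Optimal local law and central limit theorem for β-ensembles, *Comm. Math. Phys.* 390 (2022).
7. C. Cacciapuoti, A. Maltsev, B. Schlein, Bounds for the Stieltjes transform and the density of states of Wigner matrices, *Probab. Theory Related Fields* 163 (2015).
8. S. Dallaporta, On the central limit theorem for the eigenvalue counting function of Wigner and covariance matrices, arXiv:1011.4042.
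9. E. Giné, R. Latała, J. Zinn, Exponential and moment inequalities for U-statistics, *High Dimensional Probability II* (2000).
10. K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices, *Duke Math. J.* 91 (1998).
11. A. Khorunzhy, B. Khoruzhenko, L. Pastur, Asymptotic properties of large random matrices with independent entries, *J. Math. Phys.* 37 (1996).
12. P. Kopel, Regularity conditions for convergence of linear statistics of GUE, preprint, 2015.
13. B. Landon, P. Sosoe, Almost-optimal bulk regularity conditions in the CLT for Wigner matrices, arXiv:2204.03419.
14. A. Lytova, L. Pastur, Central limit theorem for linear eigenvalue statistics of random matrices with independent entries, *Ann. Probab.* 37 (2009).
15. O. McBryan, T. Spencer, On the decay of correlations in SO(n)-symmetric ferromagnets, *Comm. Math. Phys.* 53 (1977).
16. J. Najim, J. Yao, Gaussian fluctuations for linear spectral statistics of large random covariance matrices, *Ann. Appl. Probab.* 26 (2016).
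17. G. Pan, W. Zhou, Central limit theorem for signal-to-interference ratio of reduced rank linear receiver, *Ann. Appl. Probab.* 18 (2008).
18. M. Shcherbina, Central limit theorem for linear eigenvalue statistics of the Wigner and sample covariance random matrices, arXiv:1101.3249.
19. P. Sosoe, P. Wong, Regularity conditions in the CLT for linear eigenvalue statistics of Wigner matrices, arXiv:1210.5666.
20. Q. Wang, J. Yao, On the sphericity test with large-dimensional observations, arXiv:1303.4035.
21. N. Witte, P. Forrester, Moments of the Gaussian β ensembles and the large-N expansion of the densities, arXiv:1310.8498.
22. A. Zhang, Almost-optimal bulk regularity conditions in the CLT for GβE, arXiv:2610.24211.
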